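\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\erm}{\widehat{w}_n}
\newcommand{\ft}{w_\star}
\newcommand{\PN}{P_{n,d}}
\newcommand{\Ms}{M^s_{n,d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimum $\ell_1$-Norm Interpolation via Optimal Bases:\\
A Short Proof of the Sharp Risk Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimum $\ell_1$-norm interpolator in linear regression with
$n$ samples, $d\gg n$ isotropic Gaussian covariates and a sparse ground truth.
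Write $L=\log(d/n)$. A theorem of Kur and Pathak states that its squared error
is
\[
  \frac1L+\frac{\log L}{2L^2}+O(L^{-2})
\]
outside an event of probability $\exp(-cn/L^2)$. We give a short, elementary
proof, which applies in a wider range of dimensions and to every ground truth
with at most $n/L^3$ nonzero entries. The proof is a sum over the bases of the
underlying linear program. For one basis, rotation invariance gives the joint
law of the primal solution and the length of the dual solution. Completing a
square in this law leaves independent truncated Gaussian variables, and
Markov's inequality finishes the argument.
\end{abstract}

\section{Introduction}

An estimator can reproduce noisy training labels exactly and still predict
well. Linear regression is the simplest model in which this \emph{benign
overfitting} can be quantified \cite{BLLT}, and there the outcome depends on
which of the many interpolating vectors is selected. This paper concerns the
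one of least $\ell_1$ norm.

The data are $X\in\R^{n\times d}$ and
\[
  y=X\ft+\xi ,
\]
where $d>n$, the vector $\ft\in\R^d$ is deterministic, and the entries of $X$
and of $\xi\in\R^n$ are independent $N(0,1)$ variables. The columns of $X$ are
denoted by $X_1,\dots,X_d$. The \emph{minimum $\ell_1$-norm interpolator}
($\ell_1$-MNI), or basis pursuit \cite{CDS}, is
\[
  \erm:=\operatorname*{argmin}_{w\in\R^d}\bigl\{\|w\|_1:\ Xw=y\bigr\}.
\]
Its excess prediction risk is $\|\erm-\ft\|_2^2$. We put $L:=\log(d/n)$
throughout.

\subsection{Earlier work on the $\ell_1$-MNI}

\paragraph{Gaussian comparison.}
For sparse $\ft$, risk bounds of constant order appear in \cite{Woj,CLvdG}.
Wang, Donhauser and Yang \cite{WDY} were the first to prove consistency. Using
the convex Gaussian min--max theorem (CGMT) and a fine analysis of its
auxiliary problem, they showed that the risk is $1/L+O(L^{-3/2})$ when
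$\|\ft\|_0\le cn/L^5$. Their failure probability is of order
$\exp(-n/L^5)+d\exp(-cn)$. Su, Li and Liu \cite{SLL} give another CGMT
analysis, which identifies the order $1/L$ for pure noise. Li and Wei
\cite{LW} found the limiting risk when $d$ is proportional to $n$.

\paragraph{Symmetric Gaussian polytopes.}
The optimal value $\|\erm\|_1$ is the gauge of $y$ with respect to
\[
  \PN:=\operatorname{conv}\{\pm X_1,\dots,\pm X_d\}\subset\R^n ,
\]
and the support and signs of $\erm$ specify the facet met by the ray through
$y$; see \cite{DT} for the face-counting approach to basis pursuit. From this
point of view, Kur and Pathak \cite[Theorem~3]{KP} obtained the second term of
the risk, with error $O(L^{-2})$ and failure probability $\exp(-cn/L^2)$. They
start from Fleury's law of a typical facet \cite{Fleury}. The facet met by the
ray is not typical, and they control the discrepancy by an iterated volume
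estimate. The ingredients include a sharp form of Dvoretzky's theorem,
Talagrand's $L_1$--$L_2$ inequality, the KLS property of the simplex, and tail
bounds for marginals of convex bodies and for random determinants. A nonzero
signal requires a further argument with nets and facet counts. We know of no
other proof at this precision.

\subsection{Summary of contributions}

\begin{enumerate}[label=(\roman*)]
\item We give a short, self-contained proof of \cite[Theorem~3]{KP}. It uses
linear programming duality, rotation invariance, one change of variables and
Markov's inequality. None of the tools listed above is needed.
\item The signal is handled by the same computation as the noise, with no net
and no preliminary risk bound. This gives the explicit sparsity condition
$\|\ft\|_0\le n/L^3$.
\item The result holds from $d=Cn$ up to $d=n\exp(c\sqrt{n/\log n})$.
\end{enumerate}

\section{Main result}

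\paragraph{Notation.}
The symbols $O(\cdot)$ and $\asymp$ hide absolute constants only. We write
$\one=(1,\dots,1)\in\R^n$, and $w_S$ and $X_S$ for the restrictions of $w$ and
$X$ to the indices in $S$. The standard Gaussian densities on $\R$ and $\R^n$
are $\varphi$ and $\varphi_n$, and
\[
  p(t):=\Pr_{g\sim N(0,1)}(|g|>t),\qquad \tau^2:=2L-\log L .
\]
As in \cite{KP}, the mean spherical norm of $\PN$ is
$\Ms:=\E\|\theta\|_{\PN}$, where $\theta$ is uniform on the unit sphere and
independent of $X$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Suppose that
$n\ge2$ and
\[
  C_0\le L\le\sqrt{\frac{n}{C_0\log n}},\qquad \|\ft\|_0\le \frac{n}{L^3}.
\]
Then, with probability at least $1-\exp(-n/L^2)$,
\[
  \|\erm-\ft\|_2^2
  =\bigl(2+O(L^{-1})\bigr)(\Ms)^2
  =\frac1L+\frac{\log L}{2L^2}+O(L^{-2}),
\]
and the coordinates in the support of $\ft$ contribute $O(L^{-2})$ to the
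left-hand side.
\end{theorem}

\begin{remark}
The hypotheses in \cite[Theorem~3]{KP} are $n(\log n)^C<d<\exp(n^c)$ with
$c<1/6$, and $\|\ft\|_0=O(n/L^C)$, for a large constant $C$. For large $n$
they imply ours. The left-hand side is printed there as $\|\erm\|_2^2$, which
is the risk when $\ft=0$. Since the size of $\ft$ is unrestricted, for
$\ft\ne0$ one must either subtract $\ft$ or discard the coordinates in its
support. Theorem~\ref{thm:main} covers both.
\end{remark}

\begin{remark}
For $\ft=0$, the law of $\erm/\|\xi\|_2$ given $\xi$ does not depend on $\xi$.
The conclusion therefore also holds for each deterministic $\xi$ of length
$\sqrt n$, with the failure probability doubled.
\end{remark}

\section{On the proof of Theorem~\ref{thm:main}}

This section is only a guide. The complete proof is in
Section~\ref{sec:proofs}.

\subsection{Proof outline}

Take $\ft=0$ first. Choose $n$ columns of $X$ and a sign for each, and collect
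them in a matrix $B$. This \emph{basis} has a primal solution $x=B^{-1}\xi$
and a dual solution $B^{-\top}\one$. Let $1/t$ be the length of the latter, so
that $t$ is the height of the candidate facet. The basis is optimal when $x$
is positive and the other $d-n$ columns satisfy the dual constraints. Given
$(x,t)$, those constraints hold with probability $(1-p(t))^{d-n}$. Hence the
law of $(x,t)$ for one fixed basis determines the law for the optimal one.

For a fixed basis, $x$ is a ratio $v/\mu$ of a Gaussian vector and a Gaussian
scalar, and $t^2(n+\ip{\one}{x}^2)$ is an independent $\chi^2_2$ variable.
With $\ell=\ip{\one}{v}$, the exponent of the joint density is a sum of two
squares:
\begin{equation}\label{eq:square}
  \|v\|_2^2+\mu^2+t^2\Bigl(n+\frac{\ell^2}{\mu^2}\Bigr)
  =\|v+t\one\|_2^2+\Bigl(\mu-\frac{t\ell}{\mu}\Bigr)^2 .
\end{equation}
So, up to a polynomial weight, the $v_i$ are independent overshoots of
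Gaussians above the level $t$, and $\mu^2\approx t\ell$. Counting the bases
forces $p(t)\asymp n/d$, that is, $t^2=\tau^2+O(1)$. The overshoots are nearly
exponential with mean $1/t$. Thus $\|v\|_2^2\approx2n/t^2$ and
$\mu^2\approx n$, and the risk is about $2/\tau^2$.

A signal with $k$ nonzero entries changes little. We take a union bound over
the $3^k$ sign patterns of $\erm$ on its support. Entries of $\ft$ that the
basis misses act as extra noise, and the dual constraints show that they are
small.

\subsection{Sources of the ideas}

Summing over $n$-tuples of points, and multiplying by the probability that all
other points lie on the correct side, is the classical method for random
polytopes \cite{RS,Efron}; it also underlies \cite{Fleury}. The use of the
facet height, and the picture of the weights as normalized exponential
variables, come from \cite{KP}, where exponential moments give a lower-tail
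bound for the Euclidean norm of such weights. Thresholded Gaussians are known
to describe $\ell_1$ estimators asymptotically \cite{BM,LW}. Optimality
conditions have been used to obtain exact densities in selective inference
\cite{THPMBT}, and first-moment bounds for empirical risk minimizers through
the Kac--Rice formula \cite{AMS}. Lemma~\ref{lem:wishart} is textbook material
\cite{Muirhead}, and $\mu\mapsto\mu-a/\mu$ is the Cauchy--Schl\"omilch
substitution. What we add is the combination of Lemmas~\ref{lem:one}
and~\ref{lem:sum}, which bounds the law of the optimal basis directly.

\section{Discussion}

\subsection{An exact law for pure noise}

When $\ft=0$, the integration over $\mu$ in the proof of Lemma~\ref{lem:sum}
can be done exactly, because for $a>0$
\[
  \int_0^\infty\varphi(\mu-a/\mu)\,d\mu
  =\int_0^\infty\varphi(\mu-a/\mu)\,\frac{a}{\mu^2}\,d\mu=\frac12 .
\]
The weight $2(nt+|\ell|)$ in that proof is then replaced by $nt+\ell$, and the
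height of the optimal facet has density
\[
  2n\binom dn\varphi(t)\,p(t)^{n-1}(1-p(t))^{d-n}.
\]
This is the law of the $n$th largest of $d$ independent copies of $|N(0,1)|$.
It agrees with the Beta law of Campi and Garatti \cite{CG} for the violation
probability of the dual program, which gives an independent check on the
computation. We do not use it below.

\subsection{Non-Gaussian covariates}

The argument depends on rotation invariance and says nothing about other
designs. Some restriction is necessary: Barzilai and Shamir \cite{BS} give
sub-Gaussian examples in which the risk of the $\ell_1$-MNI diverges.

\begin{thebibliography}{99}

\bibitem{AMS} K.~Asgari, A.~Montanari and B.~Saeed. Local minima of the
empirical risk in high dimension: General theorems and convex examples.
arXiv:2502.01953, 2025.

\bibitem{BLLT} P.~L.~Bartlett, P.~M.~Long, G.~Lugosi and A.~Tsigler. Benign
overfitting in linear regression. \emph{Proc. Natl. Acad. Sci.},
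117:30063--30070, 2020.

\bibitem{BS} D.~Barzilai and O.~Shamir. Benign overfitting for general norms
and distributions. arXiv:2609.33675, 2026.

\bibitem{BM} M.~Bayati and A.~Montanari. The LASSO risk for Gaussian matrices.
\emph{IEEE Trans. Inform. Theory}, 58:1997--2017, 2012.

\bibitem{CG} M.~C.~Campi and S.~Garatti. The exact feasibility of randomized
solutions of uncertain convex programs. \emph{SIAM J. Optim.}, 19:1211--1230,
2008.

\bibitem{CDS} S.~S.~Chen, D.~L.~Donoho and M.~A.~Saunders. Atomic
decomposition by basis pursuit. \emph{SIAM J. Sci. Comput.}, 20:33--61, 1998.

\bibitem{CLvdG} G.~Chinot, M.~L\"offler and S.~van de Geer. On the robustness
of minimum norm interpolators and regularized empirical risk minimizers.
\emph{Ann. Statist.}, 50:2306--2333, 2022.

\bibitem{DT} D.~L.~Donoho and J.~Tanner. Counting faces of randomly projected
polytopes when the projection radically lowers dimension. \emph{J. Amer. Math.
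Soc.}, 22:1--53, 2009.

\bibitem{Efron} B.~Efron. The convex hull of a random set of points.
\emph{Biometrika}, 52:331--343, 1965.

\bibitem{Fleury} B.~Fleury. Poincar\'e inequality in mean value for Gaussian
polytopes. \emph{Probab. Theory Related Fields}, 152:141--178, 2012.

\bibitem{KP} G.~Kur and R.~Pathak. Minimum norm interpolation via the local
theory of Banach spaces: The role of Gaussianity. arXiv:2607.07694, 2026.

\bibitem{LW} Y.~Li and Y.~Wei. Minimum $\ell_1$-norm interpolators: Precise
asymptotics and multiple descent. arXiv:2110.09502, 2021.

\bibitem{Muirhead} R.~J.~Muirhead. \emph{Aspects of Multivariate Statistical
Theory}. Wiley, 1982.

\bibitem{RS} A.~R\'enyi and R.~Sulanke. \"Uber die konvexe H\"ulle von $n$
zuf\"allig gew\"ahlten Punkten. \emph{Z. Wahrsch. Verw. Gebiete}, 2:75--84,
1963.

\bibitem{SLL} Y.~Su, J.~Li and Y.~Liu. When does $\ell_2$-boosting overfit
benignly? High-dimensional risk asymptotics and the $\ell_1$ implicit bias.
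arXiv:2605.06314, 2026.

\bibitem{THPMBT} X.~Tian Harris, S.~Panigrahi, J.~Markovic, N.~Bi and
J.~Taylor. Selective sampling after solving a convex problem.
arXiv:1609.05609, 2016.

\bibitem{WDY} G.~Wang, K.~Donhauser and F.~Yang. Tight bounds for minimum
$\ell_1$-norm interpolation of noisy data. In \emph{AISTATS}, pages
10572--10602, 2022.

\bibitem{Woj} P.~Wojtaszczyk. Stability and instance optimality for Gaussian
measurements in compressed sensing. \emph{Found. Comput. Math.}, 10:1--13,
2010.

\end{thebibliography}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Let $T$ be the support of $\ft$, and set
\[
  k:=|T|,\qquad D:=d-k,\qquad \nu:=n/L^2 .
\]
The hypotheses say that $L\ge C_0$, $\nu\ge C_0\log n$ and $k\le\nu/L$. The
constant $C_0$ is chosen last, and no implied constant depends on it.

\begin{lemma}\label{lem:wishart}
Let $A$ be an $n\times N$ standard Gaussian matrix with $N\ge n$. Put
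$W=AA^\top$ and $V=W^{-1/2}A$.
\begin{enumerate}[label=(\roman*)]
\item $V$ is uniform on the matrices with orthonormal rows, and is independent
of $W$.
\item For each fixed unit vector $e$, we have
$1/\ip{e}{W^{-1}e}\sim\chi^2_{N-n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $A$ by $AU$, where $U$ is an independent Haar orthogonal matrix. This
preserves the law of $A$, fixes $W$, and turns $V$ into $VU$, which is uniform
given $A$. This proves (i). In (ii) we may rotate $e$ to $e_1$. By the Schur
complement formula, $1/(W^{-1})_{11}$ is the squared distance from the first
row of $A$ to the span of the other $n-1$ rows.
\end{proof}

\subsection{Step I: The optimal basis}

By linear programming duality there is a $\lambda\in\R^n$ such that every
minimizer $w$ satisfies
\begin{equation}\label{eq:kkt}
  \|X^\top\lambda\|_\infty\le1,\qquad
  \ip{\lambda}{X_j}=\operatorname{sign}(w_j)\quad\text{whenever }w_j\ne0 .
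\end{equation}
Almost surely, any $n$ columns are linearly independent and $y$ is not in the
span of $n-1$ columns. Also, almost surely no $\lambda$ has
$|\ip{\lambda}{X_j}|=1$ for $n+1$ indices, since $n$ of these equations leave
finitely many choices of $\lambda$, all independent of the last column. Hence
the minimizer is unique and has exactly $n$ nonzero entries.

A \emph{basis} is a set $S\subset[d]$ of size $n$ together with signs
$(\varepsilon_j)_{j\in S}$. It is \emph{optimal} if these are the support and
the signs of $\erm$. Fix any basis, and let $m:=|S\setminus T|$, so that
$n-k\le m\le n$. Let $B$ have the columns $\varepsilon_jX_j$, $j\in S$, with
the $m$ indices outside $T$ listed first.

We merge the part of the signal outside $S$ with the noise. Put
$\rho:=\|(\ft)_{S^c}\|_2$ and $\omega:=\sqrt{1+\rho^2}$. Write
$X_{S^c}(\ft)_{S^c}=\rho\zeta$ with $\zeta\sim N(0,I_n)$, taking for $\zeta$
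an extra independent vector if $\rho=0$. Rotate the pair $(\xi,\zeta)$ to
\[
  \eta:=\frac{\xi+\rho\zeta}{\omega},\qquad
  \eta':=\frac{\zeta-\rho\xi}{\omega}.
\]
Then $B$, $\eta$, $\eta'$ and the $D-m$ columns $X_j$ with $j\notin S\cup T$
are independent and standard Gaussian. Define
\[
  x:=B^{-1}\eta,\qquad t:=\frac1{\|B^{-\top}\one\|_2},\qquad
  u:=tB^{-\top}\one,\qquad \gamma:=\ip{u}{\eta'} .
\]
As $u$ is a unit vector determined by $B$, the variable $\gamma$ is $N(0,1)$
and independent of $(x,t)$.

Suppose now that the basis is optimal. The constraint $X\erm=y$ reads
$X_S(\erm-\ft)_S=\omega\eta$, so the entries $\varepsilon_j(\erm-\ft)_j$,
$j\in S$, are those of $\omega x$. Therefore
\begin{equation}\label{eq:risk}
  \|\erm-\ft\|_2^2=\rho^2+\omega^2\|x\|_2^2,\qquad
  \|(\erm-\ft)_T\|_2^2=\rho^2+\omega^2\sum_{i>m}x_i^2 .
\end{equation}
Moreover $\lambda=u/t$ in \eqref{eq:kkt}, so
\begin{equation}\label{eq:opt}
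  x_1,\dots,x_m>0,\qquad |\ip{u}{X_j}|\le t\quad\text{for all }j .
\end{equation}
If $\rho>0$, the second condition gives
$|\ip u\zeta|\le t\|(\ft)_{S^c}\|_1/\rho\le t\sqrt k$. Since
$\omega\zeta=\rho\eta+\eta'$ and $\ip u\eta=\ip{B^\top u}{x}=t\ip\one x$, we
obtain
\begin{equation}\label{eq:rho}
  \rho\,t\ip\one x\le|\gamma|+(1+\rho)\,t\sqrt k ,
\end{equation}
which is trivially true for $\rho=0$ as well. It remains to locate the triple
$(x,t,\gamma)$ of the optimal basis.

\subsection{Step II: The law of one basis}

\begin{lemma}\label{lem:one}
For a fixed basis, $x$ has the law of $v/\mu$, where $v\sim N(0,I_n)$ and
$\mu\sim|N(0,1)|$ are independent. The variable $t^2(n+\ip\one x^2)$ is
$\chi_2^2$ and is independent of $x$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:wishart} to the $n\times(n+1)$ matrix $A=[B,-\eta]$. The
line $\ker V=\ker A$ is uniformly distributed and is spanned by $(x,1)$. This
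gives the law of $x$ and shows that $x$ is a function of $V$.

Let $\lambda=B^{-\top}\one$ and $q=A^\top\lambda=(\one,-\ip\one x)$. From
$q=V^\top W^{1/2}\lambda$ we get $Vq=W^{1/2}\lambda$ and $\|Vq\|_2=\|q\|_2$.
Thus $e=Vq/\|q\|_2$ is a unit vector, and
\[
  t^2\bigl(n+\ip\one x^2\bigr)=\frac{\|q\|_2^2}{\|\lambda\|_2^2}
  =\frac1{\ip e{W^{-1}e}} .
\]
The vector $e$ is a function of $V$, and $W$ is independent of $V$. So, given
$V$, the right-hand side is $\chi^2_2$.
\end{proof}

\subsection{Step III: Summing over the bases}

For $n-k\le m\le n$ and $t>0$, define a probability measure $Q_{m,t}$ as
follows. Take independent $N(0,1)$ variables $\gamma,g_0,g_1,\dots,g_n$, and
condition each of $g_1,\dots,g_m$ to exceed $t$. Then set
\begin{equation}\label{eq:model}
  v:=(g_i-t)_{i=1}^n,\qquad \ell:=\ip\one v,\qquad x:=\frac v\mu,
  \qquad\text{where $\mu>0$ solves }\ \mu-\frac{t|\ell|}{\mu}=g_0 .
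\end{equation}
For $\ell\ne0$, the map $\mu\mapsto g_0$ is an increasing bijection from
$(0,\infty)$ to $\R$. We also need the binomial probability
\[
  b_m(t):=\binom Dm p(t)^m(1-p(t))^{D-m}.
\]

\begin{lemma}\label{lem:sum}
For any Borel sets $\cA_{n-k},\dots,\cA_n$, the probability that the optimal
basis satisfies $(x,t,\gamma)\in\cA_m$ is at most
\[
  4n\,3^k\max_m\int_0^\infty(1+t)\,b_m(t)\,
  Q_{m,t}\bigl\{(x,t,\gamma)\in\cA_m\bigr\}^{1/2}\,dt .
\]
\end{lemma}

\begin{proof}
Fix one of the $3^k$ possible patterns of signs and zeros of $\erm$ on $T$. It
determines $m$, and it is shared by $2^m\binom Dm$ bases. For each of them,
given $(B,\eta,\eta')$, the $D-m$ variables $\ip u{X_j}$ with
$j\notin S\cup T$ are independent $N(0,1)$. By \eqref{eq:opt}, the pattern
therefore contributes at most
\begin{equation}\label{eq:first}
  2^m\binom Dm\,\E\Bigl[(1-p(t))^{D-m};\ x_1,\dots,x_m>0,\
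  (x,t,\gamma)\in\cA_m\Bigr],
\end{equation}
where the expectation refers to one fixed basis.

By Lemma~\ref{lem:one} we may take $x=v/\mu$ in \eqref{eq:first}, where
$(v,\mu,t)$ has the density
\[
  2\varphi_n(v)\varphi(\mu)\cdot t\kappa\,e^{-\kappa t^2/2}
  =2t\kappa\;\varphi_n(v+t\one)\,\varphi(\mu-t\ell/\mu)
  \qquad(\mu,t>0).
\]
Here $\ell=\ip\one v$ and $\kappa=n+\ell^2/\mu^2$, and the equality is
\eqref{eq:square}. With $g_0=\mu-t|\ell|/\mu$, we have
\[
  \varphi(\mu-t\ell/\mu)\le\varphi(g_0),\qquad
  t\kappa=nt+|\ell|\,\frac{t|\ell|}{\mu^2}
  \le(nt+|\ell|)\,\frac{\partial g_0}{\partial\mu}.
\]
Change variables from $\mu$ to $g_0$. The function $\varphi_n(v+t\one)$,
restricted to $v_1,\dots,v_m>0$, is $(p(t)/2)^m$ times the density of $v$
under $Q_{m,t}$. Hence \eqref{eq:first} is at most
\[
  \int_0^\infty b_m(t)\,
  \E_{Q_{m,t}}\bigl[2(nt+|\ell|);\ (x,t,\gamma)\in\cA_m\bigr]\,dt .
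\]
Under $Q_{m,t}$ we have $\E v_i^2=1+t^2$ for $i>m$. For $i\le m$ we have
$\E v_i^2\le1$, because the density of $v_i$ is the half-normal density
reweighted by the decreasing function $e^{-tv}$. So $nt+|\ell|$ has $L^2$ norm
at most $2n(1+t)$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Step IV: Concentration under $Q_{m,t}$}

Given $m$ and a constant $K$, call $(x,t,\gamma)$ \emph{typical} if
\begin{equation}\label{eq:typical}
  |t^2-\tau^2|\le K,\qquad
  \Bigl|\|x\|_2^2-\frac2{t^2}\Bigr|+\sum_{i>m}x_i^2\le\frac K{L^2},\qquad
  \bigl|t\ip\one x-\sqrt n\bigr|+|\gamma|\le\frac{K\sqrt n}{L}.
\end{equation}
Let $r:=Dp(t)/m$.

\begin{lemma}\label{lem:conc}
For a suitable absolute constant $K$, if $1/2\le r\le2$, then $(x,t,\gamma)$
is typical with $Q_{m,t}$-probability at least $1-e^{-4\nu}$.
\end{lemma}

\begin{proof}
We have $p(t)\asymp n/d=e^{-L}$, so $t$ is large. The Gaussian tail estimate
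$p(t)\asymp e^{-t^2/2}/t$ gives $t^2+\log t^2=2L+O(1)$. Hence $t^2\asymp L$,
and then $t^2=\tau^2+O(1)$.

For $i\le m$, the variable $tv_i$ has density proportional to
$e^{-z}e^{-z^2/(2t^2)}$ on $z>0$. Let $Z$ be a standard exponential variable,
and let $f(z)$ be one of $0$, $\pm z$, $\pm z^2/2$. Then
$Y_f:=(f(Z)-Z^2/2)/t^2$ is at most $1$. Since $|e^a-1-a|\le a^2$ for $a\le1$,
we have $\E e^{Y_f}=1+\E Y_f+O(t^{-4})$, and so
\[
  \E\exp\Bigl(\frac{f(tv_i)}{t^2}\Bigr)=\frac{\E e^{Y_f}}{\E e^{Y_0}}
  =\exp\Bigl(\frac{\E f(Z)}{t^2}+O(t^{-4})\Bigr).
\]
Note that $\E Z=\E Z^2/2=1$ and $m/t^4=O(\nu)$. Multiply over $i\le m$ and
apply Markov's inequality for each of the four nonzero choices of $f$. Outside
an event of probability $4e^{-5\nu}$, this gives
\begin{equation}\label{eq:sums}
  \sum_{i\le m}\frac{v_i}{t}=\frac m{t^2}+O(\nu),\qquad
  \sum_{i\le m}\frac{v_i^2}{2}=\frac m{t^2}+O(\nu).
\end{equation}

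The remaining variables are few. The sum
$R:=\gamma^2+g_0^2+\sum_{i>m}g_i^2$ satisfies
$\E e^{R/4}\le2^{k/2+1}\le e^\nu$, so $R\le24\nu$ outside an event of
probability $e^{-5\nu}$. The two exceptional events have total probability at
most $e^{-4\nu}$, and we work outside them. As $n-m\le k\le\nu/L$,
\[
  \sum_{i>m}v_i^2\le2R+2kt^2=O(\nu),\qquad
  \sum_{i>m}|v_i|\le\sqrt{k\cdot O(\nu)}=O(\nu).
\]
Together with \eqref{eq:sums}, these bounds give
\[
  \|v\|_2^2=\frac{2n}{t^2}+O(\nu),\qquad
  t\ell=n+O(t^2\nu)=n\bigl(1+O(L^{-1})\bigr).
\]
Solving the quadratic equation in \eqref{eq:model} shows that
$|\mu-\sqrt{t\ell}|\le|g_0|$. Both $|g_0|$ and $|\gamma|$ are at most
$\sqrt R=O(\sqrt n/L)$. Thus $\mu=\sqrt n\,(1+O(L^{-1}))$, and
\eqref{eq:typical} follows for $x=v/\mu$.
\end{proof}

\subsection{Step V: The risk}

Let $\cA_m$ be the set of triples that are not typical. If $N$ is binomial
with parameters $D$ and $p(t)$, then
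\[
  b_m(t)=\Pr(N=m)\le r^m\,\E r^{-N}\le h^m,
  \qquad\text{where }h:=re^{1-r}\le1 .
\]
For $r\notin[1/2,2]$ we have $h\le e^{-1/6}$, and so $h^{m-1}\le e^{-2\nu}$.
For $r\in[1/2,2]$ we use Lemma~\ref{lem:conc}. In both cases,
\[
  b_m(t)\,Q_{m,t}\bigl\{(x,t,\gamma)\in\cA_m\bigr\}^{1/2}\le h\,e^{-2\nu}.
\]
Since $p(t)\le e^{-t^2/2}$ and $m\ge n/2$, we have
$h\le\min\{1,er\}\le\min\{1,e^{L+2-t^2/2}\}$. Hence
$\int_0^\infty(1+t)h\,dt=O(L)$. By Lemma~\ref{lem:sum}, the optimal basis is
typical except with probability
\begin{equation}\label{eq:prob}
  O(nL)\,3^k\,e^{-2\nu}\le e^{-\nu},
\end{equation}
where we used $k\le\nu/L$, $L\le n$ and $\nu\ge C_0\log n$.

Suppose that it is typical. Then $t\ip\one x\ge\sqrt n/2$, while $|\gamma|$
and $t\sqrt k$ are $O(\sqrt n/L)$. So \eqref{eq:rho} gives
$\rho\le(1+\rho)\,O(L^{-1})$, that is, $\rho=O(L^{-1})$. Now \eqref{eq:risk}
and \eqref{eq:typical} yield $\|(\erm-\ft)_T\|_2^2=O(L^{-2})$ and
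\begin{equation}\label{eq:final}
  \|\erm-\ft\|_2^2=\frac2{\tau^2}+O(L^{-2})
  =\frac1L+\frac{\log L}{2L^2}+O(L^{-2}).
\end{equation}

\subsection{Step VI: The mean spherical norm}

It remains to compare $\Ms$ with $1/\tau$. Take $\ft=0$, so that
$\|\xi\|_{\PN}=\|\erm\|_1=\ip\one x$ for the optimal basis. By
\eqref{eq:typical} and \eqref{eq:prob}, this equals
$\sqrt n\,\tau^{-1}(1+O(L^{-1}))$ outside an event of probability
$e^{-\nu}\le n^{-4}$.

On the exceptional event a crude bound suffices. Let $G$ consist of the first
$2n$ columns of $X$. The vector $G^\top(GG^\top)^{-1}\xi\in\R^{2n}$, padded
with zeros, interpolates $\xi$. By Lemma~\ref{lem:wishart}(ii) and
$\E[1/\chi^2_{n+1}]=1/(n-1)$,
\[
  \E\|\xi\|_{\PN}^2\le2n\,\E\ip{\xi}{(GG^\top)^{-1}\xi}
  =\frac{2n^2}{n-1}\le4n .
\]
By the Cauchy--Schwarz inequality, the exceptional event contributes at most
$2\sqrt n/n^2$ to $\E\|\xi\|_{\PN}$, which is $O(\sqrt n/(\tau L))$. Finally,
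$\E\|\xi\|_{\PN}=\Ms\,\E\|\xi\|_2$ and $\E\|\xi\|_2=\sqrt n\,(1+O(1/n))$.
Therefore
\[
  \Ms=\frac{1+O(L^{-1})}{\tau}.
\]
Together with \eqref{eq:final}, this proves Theorem~\ref{thm:main}. \qed

\end{document}
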